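\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T_N}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tm}{\tilde m}
\newcommand{\df}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bpf}[1][Proof]{\noindent{\sc #1 }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1.} }

\begin{document}
\title{Sharp Moderate Deviations and Extinction of an Epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}
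\maketitle

\section*{Abstract}
Consider a stochastic epidemic model in a population of size $N$, whose
deterministic limit has a stable endemic equilibrium. Moderate Deviations give
the logarithmic order of the time needed for the proportion of infectious
individuals to fall by $aN^{-\alpha}$ below its endemic value, $0<\alpha<1/2$.
We obtain an equivalent of the mean of that time, prefactor included, with an
error bound, and we show that its law is exponential up to $O(1/N)$. The result
holds in any dimension, without reversibility, for all deviations between
$C\log N/\sqrt N$ and a small constant. We also treat the actual extinction
time of a class of models containing the SIR model with demography, when
$R_0-1$ lies in the same range.

\section{Introduction}
An endemic disease in a large population fluctuates for a long time around the
equilibrium $z^\ast$ of the deterministic model. Let $T$ be the first time at
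which the proportion of infectious individuals is at most $z_1^\ast-r$. The main
theorem of Pardoux \cite{Pa} concerns $r=aN^{-\alpha}$ with $0<\alpha<1/2$. It
says that $N^{2\alpha-1}\log\E T$, and $N^{2\alpha-1}\log T$ in probability,
converge to a constant $\overline V_a$. This leaves two questions. The first is
the size of $T$, which is determined only up to a factor
$\exp\{o(N^{1-2\alpha})\}$. The second is extinction. A moderate deviation ends
the epidemic only if $z_1^\ast$ is itself of order $N^{-\alpha}$, and the model
then depends upon $N$ and has rates which vanish at the level to be reached.

Our main result, Theorem \ref{th:main}, addresses both questions. For the first
one it gives, for every $0<\alpha<1/2$,
\[
\E T\sim\frac{2\sqrt{2\pi}\,\sigma^3}{D_{11}\,a}\,N^{\alpha-1/2}
\exp\Big\{\overline V_aN^{1-2\alpha}
+\sum_{3\le i\le1/\alpha}W_i\,a^iN^{1-i\alpha}\Big\},
\]
with constants identified in Corollary \ref{cor:MD}. For the second one it gives
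an equivalent of the mean extinction time when the basic reproduction number
$R_0$ is $1+aN^{-\alpha}$, see Corollary \ref{cor:ext} and the explicit formula
\eqref{eq:SIR}. The estimates are uniform and extend to fixed small values of
$r$ and of $R_0-1$. There they supply the prefactor in the Large Deviations
estimates of Kratz and Pardoux \cite{KP} and Britton and Pardoux \cite{BP}.

Exit times from neighbourhoods of size $o(N^{-3/8})$ were studied by Barbour
\cite{Ba}. Prodhomme \cite{Pr} obtained logarithmic estimates at all moderate
scales from a strong Gaussian approximation. For $\alpha>1/3$ our formula agrees
with the Gaussian one of Pickands \cite{Pi}, and the limit law could presumably
be derived from \cite{Pr} and \cite{Pi}. For $\alpha\le1/3$ the Gaussian formula
is in general false. Collet, Mart\'{\i}nez and M\'el\'eard \cite{CMM} prove an
exponential limit law for the exit of multitype birth and death processes from a
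fixed domain, and relate the time scale to the quasi--potential. Sharp
extinction times are known in dimension one \cite{AD,CCM,HYZ}, including the
barely supercritical SIS model, see Foxall \cite{Fo}. Ball and Clancy \cite{BC}
give precise formulas for a class of multitype processes absorbed at the origin,
which does not contain the SIR model with demography. Among the rigorous results
without reversibility, the closest to ours are those of Landim and Seo
\cite{LS}, for walks with an explicit invariant measure, and of Le Peutrec,
Michel and Nectoux \cite{LMN}, for elliptic diffusions leaving a fixed domain
with non characteristic boundary. Here the invariant measure is unknown, the
level moves with $N$, and in the extinction problem the boundary is
characteristic and the noise degenerates on it.

We use the WKB ansatz, which is a standard tool of formal computations, see
\cite{AM,GSV}. Kamenev and Meerson \cite{KM} used it to study the extinction
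exponent of the SIR model with demography, in particular near $R_0=1$. Its
amplitude is the analogue of the factor found for diffusions in \cite{Sh,BR}.
We obtain the quasi--potential from an unstable manifold as in Day and Darden
\cite{DD}. The use of the reversed chain comes from non reversible potential
theory \cite{GL,LS}, and the path argument from Diaconis and Stroock \cite{DS}.
Our contribution is to build, uniformly up to the absorbing boundary and down to
the epidemic threshold, a measure which is invariant up to $O(N^{-d-5})$, and to
show that this determines the Green function precisely enough to compute the
exit flux.

We assume more than \cite{Pa}, namely smooth positive rates near the equilibrium
and jumps which generate $\Z^d$. The three models of \cite{Pa} have these
properties. Our extinction result does not cover the SIRS model, nor values of
$R_0$ far from $1$.

Section \ref{sec:mod} presents the models and the assumptions. In section
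\ref{sec:wkb} we construct the objects which enter the formula. Section
\ref{sec:main} contains the main theorem, its proof and its consequences. The
construction of the quasi--potential is postponed to an Appendix.

The letters $c,C$ stand for positive constants which may vary from one
occurrence to the next. Like the constants in $O(\cdot)$ and $\asymp$, they do
not depend upon $N$, $r$, or the parameter $\delta$ below.

\section{The models}\label{sec:mod}
\subsection{The stochastic model}
The Markov chain $Z^N$ lives on the grid $N^{-1}\Z^d$. It jumps from $x$ to
$x+h_j/N$ at rate $N\beta_j(x)$, where $h_j\in\Z^d\setminus\{0\}$, $1\le j\le k$.
Its law of large numbers limit is the ODE $\dot z=b(z)$, with
$b=\sum_j\beta_jh_j$. We write $x=(x_1,x')$, where $x_1$ is the proportion of
infectious individuals, and $\nabla'$ for the gradient in $x'$. Let $n_j$ be the
first coordinate of $h_j$, and $J=\{j:n_j\ne0\}$. We always assume the following.
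\begin{itemize}
\item[(H.0)] The $\beta_j$ are nonnegative and locally Lipschitz on a closed set
$\XX\subset\R_+^d$, which neither the chain nor the ODE can leave, and
$\sum_ib_i\le-1$ outside a compact subset of $\XX$.
\end{itemize}
The three models of \cite{Pa} have the following jumps and rates.
\begin{itemize}
\item SIS: $\XX=[0,1]$, jumps $1,-1$, rates $\lambda x(1-x)$, $\gamma x$.
\item SIRS: $\XX=\{x\in\R^2_+:x_1+x_2\le1\}$, jumps $(1,-1)$, $(-1,0)$, $(0,1)$,
rates $\lambda x_1x_2$, $\gamma x_1$, $\rho(1-x_1-x_2)$.
\item SIR with demography: $\XX=\R^2_+$, jumps $(1,-1)$, $(-1,0)$, $(0,1)$,
$(0,-1)$, rates $\lambda x_1x_2$, $(\gamma+\mu)x_1$, $\mu$, $\mu x_2$.
\end{itemize}
We shall study, in two cases,
\[
T=\inf\{t\ge0:\ Z^N_1(t)\le\zeta\},\qquad\zeta\in N^{-1}\Z,\qquad
r:=z_1^\ast-\zeta>0.
\]

\subsection{Case A: a level close to the endemic equilibrium}
The model is fixed, and we assume the following.
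\begin{itemize}
\item[(A.1)] The point $z^\ast$ is interior to $\XX$, $b(z^\ast)=0$, and
$\nabla b(z^\ast)$ is stable, i.e.\ its eigenvalues have negative real parts.
The $\beta_j$ are $C^\infty$ and positive near $z^\ast$. The $h_j$ generate the
group $\Z^d$.
\item[(A.2)] Every solution of the ODE in $\XX$ with $z_1(0)>0$ tends to $z^\ast$.
\end{itemize}
These hold in the three models when $R_0>1$, see \cite{He} for (A.2).

\subsection{Case B: extinction close to the epidemic threshold}
Now $\zeta=0$, and the rates depend upon a parameter $\delta$ close to $0$. They
are locally Lipschitz in $(x,\delta)$, and (H.0) holds uniformly in $\delta$.
There is a disease free equilibrium $z^0$, with $z^0_1=0$ and $b(z^0)=0$ for all
$\delta$, near which $\XX$ coincides with $\{x_1\ge0\}$.
\begin{itemize}
\item[(B.1)] All $n_j$ belong to $\{-1,0,1\}$. Near $(x,\delta)=(z^0,0)$ we have
$\beta_j=x_1\tb_j$ for $j\in J$ and $\beta_j=\tb_j$ for $j\notin J$, where the
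$\tb_j$ are positive and $C^\infty$ in $(x,\delta)$. The $h_j$, $j\notin J$,
generate $\{0\}\times\Z^{d-1}$.
\item[(B.2)] The growth rate $f=\sum_Jn_j\tb_j$ satisfies $f(z^0)=\delta$. At
$(z^0,0)$, the matrix $B=\nabla'b'$ is stable, and
$\kappa:=-\nabla f\cdot(1,\omega)>0$, where $\omega=-B^{-1}\partial_1b'$.
\item[(B.3)] For $\delta=0$, every solution of the ODE in $\XX$ tends to $z^0$.
\end{itemize}
We take $\delta>0$ small. As we shall see, there is then an endemic equilibrium
$z^\ast=z^0+O(\delta)$, with $r=z^\ast_1=\delta/\kappa+O(\delta^2)$. We let
\[
R_0=\sum_{n_j=1}\tb_j(z^0)\Big/\sum_{n_j=-1}\tb_j(z^0),
\]
and we call $\gamma_0$ the value of the denominator at $\delta=0$.

The SIS model is of this form, with $\delta=\lambda-\gamma$. So is the SIR model
with demography, with $z^0=(0,1)$ and
\begin{equation}\label{eq:SIRpar}
\delta=\lambda-\gamma-\mu,\quad\gamma_0=\gamma+\mu,\quad
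\kappa=\gamma_0/\eps,\quad\text{where }\eps=\mu/(\gamma+\mu).
\end{equation}
Here (B.3) follows from LaSalle's principle, since for $\delta=0$ the derivative
of $x_1+x_2-\log x_2$ along the ODE is $-\mu(1-x_2)^2/x_2$. The SIRS model
violates (B.1), because its third rate vanishes at $z^0$.

\medskip
We treat the two cases together. Put $z^c=z^\ast$ and $w(x)=1$ in case A, and
$z^c=z^0$ and $w(x)=x_1$ in case B. Put $w_j=w$ for $j\in J$ and $w_j=1$
otherwise. With $\tb_j=\beta_j$ in case A, we always have $\beta_j=w_j\tb_j$.

\section{The quasi--potential and an almost invariant measure}\label{sec:wkb}
\subsection{The quasi--potential}
Let $A=\nabla b(z^\ast)$, $D=\sum_j\beta_j(z^\ast)h_jh_j^T$ and
$H(x,p)=\sum_j\beta_j(x)(e^{h_j\cdot p}-1)$. The next Proposition is proved in
the Appendix.

\begin{proposition}\label{pro:V}
Fix an integer $\ell\ge5$. There exist $\varrho>0$, a neighbourhood $\OO$ of
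$\Omega=\{x\in\XX:|x-z^c|\le2\varrho\}$ in $\XX$, and a function $V$ with
$\|V\|_{C^\ell(\OO)}\le C$, with the following properties. In case B they hold
for all small $\delta>0$, with the same $\varrho$.

(i) $\Omega$ is convex, $H(x,\nabla V(x))=0$, $V(z^\ast)=0$, $\nabla V(z^\ast)=0$
and $cI\le\nabla^2V\le CI$. The matrix $\Sigma=\nabla^2V(z^\ast)^{-1}$ is the
solution of $A\Sigma+\Sigma A^T+D=0$.

(ii) The flow $\varphi_t$, $t\ge0$, of
$\hat b=-\sum_j\beta_je^{h_j\cdot\nabla V}h_j$ preserves $\OO$, and
$\varphi_t(x)\to z^\ast$ if $x_1>0$.

(iii) Let $G\in C^i(\OO)$, $3\le i\le\ell$, vanish at $z^\ast$, and also at $z^0$
in case B. Then $\hat b\cdot\nabla u=G$ has a solution with $u(z^\ast)=0$ and
$\|u\|_{C^{i-2}}\le C\|G\|_{C^i}$.

(iv) In case B, $V$ is $C^\ell$ in $(x,\delta)$ on $\Omega$ up to $\delta=0$,
$\nabla V(z^0)=-(\log R_0)e_1$, and $\Sigma_{11}=\gamma_0/\kappa+O(\delta)$.
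\end{proposition}

We fix $\ell$ large enough, depending only upon $d$, and write
$\sigma^2=\Sigma_{11}$.

\subsection{An almost invariant measure}
For a function $u$ on $\OO$, define
\[
\mathcal R_Nu(x)=Ne^{NV(x)}\sum_jw_j(x)
\Big[(\tb_jue^{-NV})(x-h_j/N)-(\tb_jue^{-NV})(x)\Big].
\]
We use this only at the grid points of $\XX$ with $|x-z^c|\le\varrho$, a term
with $w_j(x)=0$ being read as $0$. If $w$ is positive at $x$ and at all
$x-h_j/N$, then
\begin{equation}\label{eq:adj}
\frac{e^{-NV}\mathcal R_Nu}{w}(x)=N\sum_j\big[(\beta_jm_u)(x-h_j/N)
-(\beta_jm_u)(x)\big],\qquad m_u=\frac{ue^{-NV}}w,
\end{equation}
because $w(x-h_j/N)=w(x)$ for $j\notin J$. So $\mathcal R_Nu$ measures how far
$m_u$ is from being invariant. Let
\[
G=\sum_jw_je^{h_j\cdot\nabla V}\Big(h_j\cdot\nabla\tb_j
+\tfrac12\tb_j\,h_j\cdot\nabla^2V\,h_j\Big).
\]

\begin{proposition}\label{pro:K}
The function
\begin{equation}\label{eq:K}
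K(x)=\exp\Big\{-\int_0^\infty G(\varphi_t(x))\,dt\Big\},\qquad x_1>0,
\end{equation}
extends to $\OO$, with $\|\log K\|_{C^1}\le C$ and $K(z^\ast)=1$. There are
functions $K_N=K+O(1/N)$ such that $|\mathcal R_NK_N|\le CN^{-d-5}$.
\end{proposition}
\bpf
In the Taylor expansion of $\mathcal R_Nu$, the term of order $N$ is
$NH(x,\nabla V)u=0$. Hence
\[
\mathcal R_Nu=\sum_{i=0}^{n-1}N^{-i}\mathcal D_iu+O(N^{-n}\|u\|_{C^{n+1}}),
\qquad\mathcal D_0u=\hat b\cdot\nabla u-Gu.
\]
Here $\mathcal D_i$ is a differential operator of order $i+1$ which does not
depend upon $N$. Its coefficients are smooth functions of $(x,\delta)$ and of
the derivatives of $V$ up to order $i+2$.

We claim that if $u_N$ is bounded and $\mathcal R_Nu_N=N^{-n}(R+O(1/N))$, with
$R$ continuous and independent of $N$, then $R(z^\ast)=0$, and $R(z^0)=0$ in
case B. To see this, keep $\delta$ fixed and sum \eqref{eq:adj} over the grid
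points of a small ball around $z^\ast$ contained in $\{x_1>0\}$. The right hand
side telescopes to boundary terms, which are exponentially small in $N$. The
weights $e^{-NV}/w$ concentrate at $z^\ast$, so $R(z^\ast)=0$. In case B, sum
$e^{-N(V-V(z^0))}\mathcal R_Nu_N$ over the grid points of $\{x_1=0\}$ close to
$z^0$. Only the terms $j\notin J$ are present, and they telescope inside this
hyperplane. By Proposition \ref{pro:V} (i) and (iv), the restriction of $V$ to
it has a strict minimum at $z^0$, so $R(z^0)=0$. (If $d=1$, simply
$\mathcal R_Nu_N(z^0)=0$.)

With $u_N=1$, the claim shows that Proposition \ref{pro:V} (iii) applies to $G$.
Let $u_0$ be the solution and $K=e^{u_0}$. Then $\mathcal D_0K=0$, and
integration along the flow gives \eqref{eq:K}. Suppose now that
$K(1+\sum_{1\le i<n}N^{-i}u_i)$ has image $N^{-n}(R_n+O(1/N))$ under
$\mathcal R_N$. By the claim, we can solve $\hat b\cdot\nabla u_n=-R_n/K$. Since
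$\mathcal D_0(Ku_n)=-R_n$, adding $N^{-n}Ku_n$ gains one order. We stop after
$n=d+4$. Each step uses finitely many derivatives, and all bounds are uniform in
$\delta$ by (iii).
\epf

From now on $\tm=K_Ne^{-NV}$ and $m=\tm/w$.

\subsection{The exit point and a ruin problem}
For $r$ small and $0\le t\le r$, let
$\Phi(t)=\min\{V(x):x\in\Omega,\ x_1=z_1^\ast-t\}$. By uniform convexity and the
implicit function theorem, $\Phi$ has bounded derivatives up to order $\ell-1$,
$\Phi(0)=\Phi'(0)=0$, $\Phi''(0)=\sigma^{-2}$ and $\Phi''\asymp1$. Let $\bar x$
be the minimizer for $t=r$. Then
\begin{equation}\label{eq:W}
W:=V(\bar x)=\Phi(r)\asymp r^2,\qquad\nabla V(\bar x)=-\theta e_1,\qquad
\theta=\Phi'(r)\asymp r.
\end{equation}
In case B, $\bar x=z^0$ and $\theta=\log R_0$. Put $a_j=\tb_j(\bar x)$. The
function $\Lambda(s)=\sum_Ja_j(e^{-sn_j}-1)$ vanishes at $0$. It also vanishes at
$\theta$, by $H(\bar x,\nabla V(\bar x))=0$ in case A and by the definition of
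$R_0$ in case B. Consequently
\begin{equation}\label{eq:v}
v:=\Lambda'(\theta)=-\sum_Ja_jn_je^{-\theta n_j}
=\frac\theta2\sum_Ja_jn_j^2+O(\theta^2)\asymp r.
\end{equation}
In case B, $v=\delta$.

Consider the random walk on $\Z$ which jumps by $n_j$ at rate $a_j$, $j\in J$.
Let $\psi(n)$ be the probability that it ever visits $(-\infty,0]$ when started
from $n$, and let $\bar n=\max_j|n_j|$. We need the classical
Cram\'er--Lundberg estimate, uniformly in $r$.

\begin{lemma}\label{le:ruin}
For $n>-\bar n$, $e^{-\theta\bar n}\le e^{\theta n}\psi(n)\le1$. There is a
number $\chi$ such that $e^{\theta n}\psi(n)=\chi+O(e^{-cn})$. In particular
$\chi=1+O(r)$. If all $n_j\ge-1$, then $\chi=1$.
\end{lemma}
\bpf
Since $\Lambda(\theta)=0$, the exponential change of measure gives
$\chi_n:=e^{\theta n}\psi(n)=\widetilde\E_ne^{\theta S}$. Here the walk has rates
$a_je^{-\theta n_j}$, hence drift $-v<0$, and $S\in(-\bar n,0]$ is its first
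nonpositive value. This proves the first and the last statements.

The $n_j$ take both signs and have g.c.d.\ $1$, so $-1$ is a sum of some of
them, with repetitions. Making the positive jumps first, we see that the first
value below $n$ of the walk started from $n$ is $n-1$ with probability at least
$c$. So for $0\le n<n'\le n+\bar n$, $\chi_{n'}$ is an average of the $\chi_i$,
$n-\bar n<i\le n$, in which $\chi_n$ has weight at least $c^{\bar n}$. The
ranges of $\chi_\cdot$ over successive blocks of length $\bar n$ are therefore
contained in nested intervals, whose lengths decrease geometrically.
\epf

\section{Sharp asymptotics of the hitting time}\label{sec:main}
\subsection{The main result}
With the convention that an empty determinant equals $1$, define
\begin{equation}\label{eq:TN}
\TT=\sqrt{\frac{2\pi}N}\;
\frac{\sqrt{\det\Sigma\,\det\nabla'^2V(\bar x)}}
{w(z^\ast)\,K(\bar x)\,v\,\chi}\;e^{NW},\qquad
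\eta_N=\frac{\log N}{r\sqrt N}.
\end{equation}
Let $\CC$ be the set of grid points $x\in\Omega$ such that
$V(x)\le W-(2d+7)N^{-1}\log N$.

\begin{theorem}\label{th:main}
In case A and in case B, there exist $r_0,C_0,C>0$ such that, whenever $N\ge2$
and $C_0\log N/\sqrt N\le r\le r_0$, we have for all $x\in\CC$
\[
\Big|\frac{\E_xT}{\TT}-1\Big|\le C\eta_N,\qquad
\sup_{t\ge0}\big|\P_x(T>t\,\E_xT)-e^{-t}\big|\le\frac CN.
\]
Moreover $\E_xT\le(1+C\eta_N)\TT$ for all grid points $x$ of a fixed
neighbourhood of $z^c$ in $\XX$.
\end{theorem}

By taking $C_0$ large, we can and do assume that $\eta_N$ is small and that $N$
is large. Note that $NW\ge c\log^2N$. Hence $e^{-NW}$ is smaller than any power
of $1/N$, and $\CC$ contains all grid points within distance $cr$ of $z^\ast$.

We first localize. Let $U$ be the set of grid points with $|x-z^c|<\varrho$ and
$x_1>\zeta$, and let $\tau\le T$ be the exit time from $U$. We call the exit
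\emph{lateral} if $\tau<T$. Let $o$ be a grid point nearest to $z^\ast$, and
$\tau_o$ its hitting time. There is $c_0>0$ such that $V\ge4c_0$ at the points
from which a lateral exit is possible. We choose $\varrho'<\varrho$, and then
$r_0$, so that
\[
\{V\le W\}\cap\Omega\ \subset\ \Omega':=\{x\in\XX:|x-z^c|\le\varrho'\}\
\subset\ \{V\le c_0\}.
\]
Write the Green function of the chain killed at $\tau$ as
\[
g(x)=\E_o\int_0^\tau{\bf1}_{\{Z^N_t=x\}}dt=\phi(x)m(x),\qquad x\in U.
\]
The Theorem will follow from the next two Propositions, where $t_N=N^{d+3}$.

\begin{proposition}\label{pro:flat}
(i) For $x\in U$, $\P_x(\tau\wedge\tau_o>t_N)\le e^{-cN^2}$ and
$\E_x(\tau\wedge\tau_o)\le2t_N$.

(ii) For $x\in\CC$, $\P_x(\tau<\tau_o)\le CN^{-2}$. For $x\in U\cap\Omega'$,
$\P_x(\tau<\tau_o\wedge T)\le e^{-cN}$.

(iii) $\phi\le2\phi(o)$ on $U$, and $\phi=\phi(o)(1+O(N^{-2}))$ on $\CC$.
\end{proposition}

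\begin{proposition}\label{pro:mean}
We have $\E_o\tau=\TT(1+O(\eta_N))$,
$\sum_{U\setminus\CC}g\le CN^{-2}\E_o\tau$, and $\P_o(\tau<T)\le e^{-cN}$.
\end{proposition}

We deduce the Theorem first, and prove the Propositions afterwards.

\medskip
\bpf[Proof of Theorem \ref{th:main}]

\step{Step 1: the law of $\tau$}
Let $u(x)=\E_x\tau$ and $u^\ast=\max_Uu$. We have
$u(x)=\E_x(\tau\wedge\tau_o)+\P_x(\tau_o<\tau)u(o)$, and $t_N\le N^{-2}u(o)$ by
Proposition \ref{pro:mean}. Hence
\begin{equation}\label{eq:level}
u(x)=u^\ast(1+O(N^{-2}))\quad\text{for }x\in\CC.
\end{equation}
Put $S(t)=\P_o(\tau>t)$ and $I(t)=\int_t^\infty S=\E_o[u(Z^N_t);\tau>t]$. The
function $S-I/u^\ast$ is nonnegative. Its integral is $\sum_Ug\,(1-u/u^\ast)$,
which is at most $CN^{-2}u^\ast$ by \eqref{eq:level} and Proposition
\ref{pro:mean}. Solving $I'=-I/u^\ast-(S-I/u^\ast)$, we obtain
\[
|I(t)-u^\ast e^{-t/u^\ast}|\le CN^{-2}u^\ast.
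\]
Let $s=u^\ast/N$. Since $S$ decreases, $I(t)-I(t+s)\le sS(t)\le I(t-s)-I(t)$,
where for $t<s$ we replace the second inequality by $S\le1$. It follows that
$|S(t)-e^{-t/u^\ast}|\le C/N$. From $x\in\CC$ the chain reaches $o$ by time
$t_N$ and before $\tau$ with probability $1-O(N^{-2})$. So the same estimate
holds for $\P_x(\tau>t)$.

\step{Step 2: from $\tau$ to $T$}
Let $\tau'$ be the hitting time of $\Omega'\cup\{x_1\le\zeta\}$. We claim that
$\E_x\tau'\le C$ on $\Omega$. By (H.0), there is a compact set
$\mathcal K\supset\Omega$ which is reached from any $x$ in mean time at most
$\sum_ix_i$, and $\E_x\sum_iZ^N_i(t)\le\sum_ix_i+Ct$. By (A.2) or (B.3),
compactness and continuous dependence, there is $t_1$ such that, for $r_0$
small, every solution of the ODE started in $\mathcal K\cap\{x_1\ge\zeta\}$ comes
within $\varrho'/2$ of $z^c$ before time $t_1$. The law of large numbers
\cite[chapter 11]{EK} holds uniformly over these starting points and over
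$\delta$. So $\P_x(\tau'\le t_1)\ge1/2$ on $\mathcal K$ for $N$ large. After a
failure the chain returns to $\mathcal K$ in bounded mean time, and the claim
follows.

By the two Propositions, $\P_x(\tau<T)\le2e^{-cN}$ on $\Omega'$. Hence for
$x\in\Omega'$
\[
\E_x(T\wedge t)\le\E_x\tau+2e^{-cN}\Big(C+\max_{y\in\Omega'}\E_y(T\wedge t)\Big).
\]
Taking the maximum over $x$ and letting $t\to\infty$, we get first
$\max_{\Omega'}\E_yT\le2u^\ast$, and then
$0\le\E_xT-\E_x\tau\le Ce^{-cN}u^\ast$. With Step 1 and Proposition
\ref{pro:mean}, this proves all three statements.
\epf

\subsection{Time reversal and the Green function}
For $x\in U$, let
\[
q_j(x)=N\beta_j(x),\qquad
\hat q_j(x)=Nw_j(x)\frac{(\tb_j\tm)(x-h_j/N)}{\tm(x)}.
\]
The \emph{reversed chain}, with law $\hat\P$, jumps from $x$ to $x-h_j/N$ at rate
$\hat q_j(x)$ until it leaves $U$. If $x$ and $y=x+h_j/N$ are both in $U$, then
$m(x)q_j(x)=m(y)\hat q_j(y)$. Moreover, by Proposition \ref{pro:K},
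\[
\df:=\sum_j(\hat q_j-q_j)=\frac{\mathcal R_NK_N}{K_N}\quad\text{satisfies}\quad
t_N\|\df\|_\infty\le CN^{-2}.
\]
Let $Q$ and $\hat Q$ be the generators of the two chains killed outside $U$.
These relations show that the adjoint of $Q$ in $\ell^2(U,m)$ is $\hat Q+\df$.
We shall also use that $c\tm\le m\le N\tm$ on $U$.

\medskip
\bpf[Proof of Proposition \ref{pro:flat}]
We prove (i) and the first half of (ii) for both chains.

\step{Step 1: a Poincar\'e inequality}
Functions on $U$ are extended by $0$. Consider the edges $(x,j)$, joining $x$ to
$y=x+h_j/N$, which have at least one end in $U$. Give such an edge the weight
$m(x)q_j(x)$ if $x\in U$, and $m(y)\hat q_j(y)$ if $y\in U$. Let $\mathcal E(f)$
be the weighted sum of $(f(y)-f(x))^2$ over these edges. Expanding the squares,
\begin{equation}\label{eq:dir}
\mathcal E(f)=-2\langle f,Qf\rangle_m+\langle f,\df f\rangle_m
=-2\langle f,\hat Qf\rangle_m-\langle f,\df f\rangle_m.
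\end{equation}
Suppose that $f(o)=0$, and let $x\in U$. Since the $h_j$ generate $\Z^d$, there
is a self--avoiding path from $x$ to $o$, made of at most $CN$ steps $\pm h_j/N$,
which stays within $C/N$ of the segment $[x,o]$. We stop it if it leaves $U$, so
that $f$ vanishes at its end in any case. By convexity, $V\le V(x)+C/N$ along
the path. Each of its edges therefore has weight at least $cN\tm(x)\ge cm(x)$.
The Cauchy--Schwarz inequality gives $m(x)f(x)^2\le CN\mathcal E(f)$, and so
\begin{equation}\label{eq:poinc}
\|f\|_m^2\le CN^{d+1}\mathcal E(f).
\end{equation}
For either chain, apply \eqref{eq:dir} and \eqref{eq:poinc} to
$f_t(x)=\P_x(\tau\wedge\tau_o>t)$. We obtain
$\frac d{dt}\|f_t\|_m^2\le-cN^{-d-1}\|f_t\|_m^2$. Since
$\sum_Um\le e^{CN}\min_Um$, this yields $\max f_{t_N}\le e^{-cN^2}$. The bound on
the mean follows by the Markov property.

\step{Step 2: early exits}
As a measure, $mQ=(\hat Q1+\df)m\le\|\df\|_\infty m$. Hence $me^{tQ}\le2m$ for
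$t\le t_N$, and likewise $me^{t\hat Q}\le2m$. If $q^{\rm out}(y)\le CN$ is the
rate of the jumps from $y$ which leave $U$, then for either chain
\[
m(x)\P_x(\tau\le t_N)\le2t_N\sum_{y\in U}m(y)q^{\rm out}(y).
\]
We have $V(y)\ge W-C/N$ whenever $q^{\rm out}(y)>0$. Therefore
\[
\P_x(\tau\le t_N)\le CN^{2d+5}e^{-N(W-V(x))},
\]
which is at most $CN^{-2}$ on $\CC$. If we count only lateral exits, we may
replace $W$ by $4c_0$. Together with (i), this proves (ii).

\step{Step 3: the function $\phi$}
The identity $gQ=-\delta_o$ shows that $(\hat Q+\df)\phi=0$ on $U\setminus\{o\}$.
By Dynkin's formula for the reversed chain,
\[
\big|\phi(x)-\phi(o)\hat\P_x(\tau_o<\tau)\big|
\le2t_N\|\df\|_\infty\max_U\phi\le CN^{-2}\max_U\phi.
\]
This gives $\max_U\phi\le2\phi(o)$, and then (iii) by Step 2.
\epf

\subsection{The mean exit time}
We shall use Laplace's method in the following form. If $F$ is defined on a ball
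of $\R^n$ around its minimum point $x_0$, with $\nabla^2F\asymp I$ and bounded
third derivatives, and if $M$ is a large constant, then
\begin{equation}\label{eq:lap}
\sum e^{-N(F(x)-F(x_0))}
=\frac{(2\pi N)^{n/2}}{\sqrt{\det\nabla^2F(x_0)}}\big(1+O(N^{-1/2})\big),
\end{equation}
the sum being over the grid points with $|x-x_0|\le M\sqrt{\log N/N}$.

\medskip
\bpf[Proof of Proposition \ref{pro:mean}]

\step{Step 1: the total mass}
For $M$ large, the points with $|x-z^\ast|>M\sqrt{\log N/N}$ have total
$m$--mass $O(N^{-2})$. The other ones belong to $\CC$, and there
$K_N/w=w(z^\ast)^{-1}(1+O(\eta_N))$. By Proposition \ref{pro:flat} (iii) and
\eqref{eq:lap},
\begin{equation}\label{eq:mass}
\E_o\tau=\sum_U\phi m
=\phi(o)\frac{(2\pi N)^{d/2}\sqrt{\det\Sigma}}{w(z^\ast)}(1+O(\eta_N)),
\end{equation}
and $\sum_{U\setminus\CC}g\le CN^{-2}\E_o\tau$. Summing $g$ against the rates of
lateral exit,
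\begin{equation}\label{eq:lat}
\P_o(\tau<T)\le C\phi(o)N^{d+2}e^{-4c_0N}.
\end{equation}
It remains to compute $\phi(o)$. Errors will be compared with
\[
\mathcal M=\phi(o)\,N^{(d+1)/2}\,r\,e^{-NW}.
\]

\step{Step 2: a test function}
Let $n=n(x)=N(x_1-\zeta)$ and $L=\lceil M'\log N/\theta\rceil$, where the
constant $M'$ is chosen in Step 4. Note that $L/\sqrt N\le C\eta_N$, and that
$\bar n<L\le Nr/2$ for $N$ large. Put $F(x)=\psi(n){\bf1}_{n\le L}$. Then
$0\le F\le1$, $F(o)=0$, and $F(Z^N_\tau)=1$ unless the exit is lateral. Since
$m\beta_j=\tm\tb_j$ for $j\in J$, Dynkin's formula and \eqref{eq:lat} give
\begin{equation}\label{eq:dyn}
1+O(e^{-cN}\mathcal M)
=N\sum_{x\in U}\phi\,\tm\sum_{j\in J}\tb_j\,[F(x+h_j/N)-F(x)]=S_1+S_2,
\end{equation}
where
\begin{align*}
S_1&=N\sum_{x\in U,\ n\le L}\phi\,\tm\sum_J\tb_j\,[\psi(n+n_j)-\psi(n)],\\
S_2&=N\sum_{x\in U}\phi\,\tm\sum_J\tb_j\,\psi(n+n_j)
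[{\bf1}_{n+n_j\le L}-{\bf1}_{n\le L}].
\end{align*}
From \eqref{eq:W} and the uniform convexity of $V$,
\begin{equation}\label{eq:gauss}
\tm(x)e^{-\theta n}\le Ce^{-NW}e^{-cN|x-\bar x|^2}.
\end{equation}

\step{Step 3: estimate of $S_1$}
For $n\ge1$ we have $\sum_Ja_j[\psi(n+n_j)-\psi(n)]=0$. So we may replace
$\tb_j(x)$ in $S_1$ by $\tb_j(x)-a_j=O(|x-\bar x|)$. By Lemma \ref{le:ruin},
$|\psi(n+n_j)-\psi(n)|\le C\theta e^{-\theta n}$. On each of the $L$ layers of
constant $n$, the sum of $|x-\bar x|e^{-cN|x-\bar x|^2}$ is at most
$CN^{(d-2)/2}$. Hence, by \eqref{eq:gauss},
\[
|S_1|\le C\phi(o)N\theta e^{-NW}LN^{(d-2)/2}\le C\eta_N\mathcal M.
\]

\step{Step 4: estimate of $S_2$}
Only the points with $|n-L|\le\bar n$ contribute. By \eqref{eq:gauss}, for $M$
large, those with $|x'-\bar x'|>M\sqrt{\log N/N}$ contribute $O(\mathcal M/N)$.
The other ones satisfy
\[
NV(x)\le NW-M'\log N+CM^2\log N+C(1+L^2/N).
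\]
We fix $M'$ so large that they belong to $\CC$ for $N$ large, and that the error
in Lemma \ref{le:ruin} is $O(1/N)$ for $n\ge L-2\bar n$.

Fix such an $x'$, and let $x^L=(\zeta+L/N,x')$. We have
$|x^L-\bar x|+1/N\le Cr\eta_N$. So for $|n-L|\le\bar n$, each of the
approximations
\begin{gather*}
\phi(x)\simeq\phi(o),\qquad\tm(x)\simeq\tm(x^L)e^{\theta(n-L)},\\
\tb_j(x)\simeq a_j,\qquad\psi(n+n_j)\simeq\chi e^{-\theta(n+n_j)}
\end{gather*}
holds up to a factor $1+O(r\eta_N)$. Since
$\sum_n[{\bf1}_{n+n_j\le L}-{\bf1}_{n\le L}]=-n_j$, the contribution of this $x'$
to $S_2$ is
\[
N\phi(o)\chi\,\tm(x^L)e^{-\theta L}
\Big[-\sum_Ja_jn_je^{-\theta n_j}+O(r\eta_N)\Big].
\]
By \eqref{eq:v}, the bracket equals $v(1+O(\eta_N))$. Next,
$K_N(x^L)=K(\bar x)(1+O(\eta_N))$, and
\[
NV(x^L)+\theta L=NV(\zeta,x')+O\big(L|x'-\bar x'|+L^2/N\big).
\]
The last error is at most $C\eta_N(1+\sqrt N|x'-\bar x'|)$. Using
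$|e^s-1|\le|s|e^{|s|}$ and the Gaussian decay of $e^{-N(V(\zeta,x')-W)}$, we see
that it changes the sum over $x'$ by a factor $1+O(\eta_N)$. Now \eqref{eq:lap}
in dimension $d-1$ yields
\begin{equation}\label{eq:S2}
S_2=\phi(o)\,Nv\chi K(\bar x)e^{-NW}
\frac{(2\pi N)^{(d-1)/2}}{\sqrt{\det\nabla'^2V(\bar x)}}(1+O(\eta_N)).
\end{equation}

In particular $S_2\asymp\mathcal M$, so \eqref{eq:dyn} and Step 3 show that
$S_2=1+O(\eta_N)$. Dividing \eqref{eq:mass} by \eqref{eq:S2} gives
$\E_o\tau=\TT(1+O(\eta_N))$. Finally $\phi(o)\le Ce^{NW}\le Ce^{c_0N}$, and the
last statement follows from \eqref{eq:lat}.
\epf

\subsection{Moderate deviations}
We return to the setting of \cite{Pa}, which is case A. There $V$ is $C^\infty$.
Let $\sum_{i\ge2}W_it^i$ be the Taylor series of $\Phi$, so that
$W_2=1/(2\sigma^2)$.

\begin{corollary}\label{cor:MD}
Assume (H.0), (A.1) and (A.2). Let $0<\alpha<1/2$, $a>0$, and let $z\in\R^d$
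satisfy $\inf_{t\ge0}(e^{tA}z)_1>-a$. Start $Z^N$ from
$z^\ast+N^{-\alpha}z+O(1/N)$, and let $T^N_{z,a}$ be the first time at which
$Z^N_1\le z_1^\ast-aN^{-\alpha}$. Then, as $N\to\infty$,
\[
\E T^N_{z,a}\sim\frac{2\sqrt{2\pi}\,\sigma^3}{D_{11}\,a}\,N^{\alpha-1/2}
\exp\Big\{\sum_{2\le i\le1/\alpha}W_i\,a^iN^{1-i\alpha}\Big\},
\]
and $T^N_{z,a}/\E T^N_{z,a}$ converges in law to a standard exponential variable.
\end{corollary}
\bpf
After rounding the level to the grid, $r=aN^{-\alpha}+O(1/N)$. So $\eta_N\to0$,
and $NW=N\Phi(aN^{-\alpha})+o(1)$ differs from the above exponent by $o(1)$. In
\eqref{eq:TN}, $K(\bar x)\to1$, $\chi\to1$ and $v\sim rD_{11}/(2\sigma^2)$, while
$\det\Sigma\det\nabla'^2V(\bar x)\to\sigma^2$ by Cramer's rule. Thus $\TT$ has the
announced equivalent.

By the inequalities of Doob and Gronwall, $N^\alpha(Z^N_t-z^\ast)\to e^{tA}z$ in
probability, locally uniformly in $t$. So for a large fixed $t_1$, with
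probability tending to $1$, $T^N_{z,a}>t_1$ and $Z^N_{t_1}\in\CC$. The Markov
property and Theorem \ref{th:main} give the limit law of $T^N_{z,a}/\TT$ and the
lower bound on the mean. The upper bound is the last statement of that Theorem.
\epf

Taking logarithms, we recover the result of \cite{Pa}, with
$\overline V_a=a^2/(2\sigma^2)$.

\begin{remark}
The condition on $z$ is stated in \cite{Pa} as $z_1>-a$, which is the same as
ours if $d=1$. For $d\ge2$ a condition on the whole trajectory is needed: if
$(e^{tA}z)_1<-a$ for some $t$, then $\P(T^N_{z,a}\le t)\to1$.
\end{remark}

The $W_i$ are obtained by solving $H(x,\nabla V)=0$ order by order. For instance,
let $H_3$ and $V_3$ be the cubic terms of $H$ and $V$ in the variables
$(x-z^\ast,p)$. Since $A+D\Sigma^{-1}=-\Sigma A^T\Sigma^{-1}$, we get
$\Sigma A^T\Sigma^{-1}y\cdot\nabla V_3(y)=H_3(y,\Sigma^{-1}y)$. Therefore
\[
W_3=V_3(-\sigma^{-2}\Sigma e_1)
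=\sigma^{-6}\int_0^\infty H_3\big(\Sigma e^{tA^T}e_1,\,e^{tA^T}e_1\big)\,dt.
\]

\subsection{Extinction of an epidemic}
\begin{corollary}\label{cor:ext}
Assume (H.0) and (B.1)--(B.3). There exist $\delta_0,C_0,c>0$ such that, for
$N\ge2$, $C_0\log N/\sqrt N\le\delta\le\delta_0$ and $|x-z^\ast|\le c\delta$, the
extinction time is exponential up to $O(1/N)$, and
\[
\E_xT=\frac{\mathcal P(\delta)}{\delta^2\sqrt N}\,e^{NW(\delta)}
\Big(1+O\Big(\frac{\log N}{\delta\sqrt N}\Big)\Big).
\]
Here $W(\delta)=V(z^0)$ has a Taylor expansion of every order at $\delta=0$, and
\begin{align}
\mathcal P(\delta)&=\frac{\delta\sqrt{2\pi\det\Sigma\det\nabla'^2V(z^0)}}
{z_1^\ast K(z^0)}=\sqrt{2\pi\gamma_0\kappa}+O(\delta),\nonumber\\
W(\delta)&=\frac{z_1^\ast\log R_0}3+\frac{(z_1^\ast)^2}{6\sigma^2}+O(\delta^4)
=\frac{\delta^2}{2\gamma_0\kappa}+O(\delta^3).\label{eq:Wexp}
\end{align}
\end{corollary}
\bpf
Apply Theorem \ref{th:main} with $\bar x=z^0$, $v=\delta$, $\chi=1$ and
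$w(z^\ast)=z_1^\ast$. We have $K(z^0)=1+O(\delta)$ and
$\det\Sigma\det\nabla'^2V(z^0)=\gamma_0/\kappa+O(\delta)$. For fixed $\delta$,
$W(\delta)=\lim N^{-1}\log\E_oT$. So $W$ does not depend upon the choice of
$\ell$, and it has expansions of every order by Proposition \ref{pro:V} (iv).
Finally, Taylor's formula gives
$\Phi(r)=\frac13r\Phi'(r)+\frac16r^2\Phi''(0)+O(r^4)$, which is \eqref{eq:Wexp}.
\epf

\subsubsection{The SIS model}
Here $R_0=\lambda/\gamma$, $V'(x)=-\log(R_0(1-x))$, $\sigma^2=1/R_0$ and
$K(x)=(R_0(1-x))^{-1/2}$. In case B, \eqref{eq:TN} becomes
\[
\TT=\sqrt{\frac{2\pi}N}\,\frac{R_0}{\gamma(R_0-1)^2}\,e^{N(\log R_0-1+1/R_0)},
\]
which is the known formula of \cite{AD} and \cite{Fo}.

\subsubsection{The SIR model with demography}
With the notation \eqref{eq:SIRpar}, $z_1^\ast=\eps(1-1/R_0)$ and
\[
A=\gamma_0\begin{pmatrix}0&\eps(R_0-1)\\-1&-\eps R_0\end{pmatrix},\qquad
D=\gamma_0\begin{pmatrix}2z_1^\ast&-z_1^\ast\\-z_1^\ast&2\eps\end{pmatrix}.
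\]
Solving $A\Sigma+\Sigma A^T+D=0$ gives $\sigma^2=\eps+(R_0-1)/R_0^2$. So
\eqref{eq:Wexp} reads
\[
W=\frac\eps2(R_0-1)^2-\frac{1+5\eps}6(R_0-1)^3+O((R_0-1)^4).
\]
Fix $\gamma$ and $\mu$, and let $R_0=1+aN^{-\alpha}$ with $1/4<\alpha<1/2$.
Starting from the endemic equilibrium, the mean extinction time satisfies
\begin{equation}\label{eq:SIR}
\E T\sim\frac{\sqrt{2\pi/\eps}}{(\gamma+\mu)a^2}\,N^{2\alpha-1/2}
\exp\Big\{\frac{\eps a^2}2N^{1-2\alpha}-\frac{(1+5\eps)a^3}6N^{1-3\alpha}\Big\}.
\end{equation}
For $0<\alpha\le1/4$ the prefactor is the same, and the expansion of $W$ must be
continued up to order $1/\alpha$.

\subsection{Comparison between the three scales}
On the logarithmic scale, all moderate deviations look Gaussian, and the rate
function changes only at $\alpha=0$, as observed in \cite{Pa}. The time itself
behaves differently. In Corollary \ref{cor:MD}, the coefficient $W_i$ starts to
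matter at $\alpha=1/i$. In the SIS model for instance, $W_3=-R_0^2/6$, and the
Gaussian formula overestimates $\E T$ by an unbounded factor as soon as
$\alpha<1/3$. The prefactor keeps its Gaussian form for all $\alpha>0$. The non
local factor $K(\bar x)$ and the overshoot factor $\chi$ appear only at
$\alpha=0$.

\section{Appendix}
We prove here Proposition \ref{pro:V}. We translate $z^c$ to the origin and
consider the Hamiltonian system
\begin{equation}\label{eq:ham}
\dot x=\nabla_pH(x,p),\qquad\dot p=-\nabla_xH(x,p).
\end{equation}
The Proposition rests on the following Lemma, in which ``smooth'' means $C^n$ in
all variables, $\delta$ included, for an arbitrary $n$ fixed in advance.

\begin{lemma}\label{le:graph}
Near the origin there is a smooth graph $p=P(x)$, locally invariant under
\eqref{eq:ham}, with $P(z^\ast)=0$, and such that $\nabla_xP$ is symmetric
positive definite at the origin. In suitable smooth coordinates, the vector
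field $\hat b=-\nabla_pH(x,P(x))$ reads $\dot y=E(y)y$ in case A, and
\begin{equation}\label{eq:nf}
\dot\xi=\xi(z_1^\ast-\xi)\,\kappa(\xi,\delta),\qquad\dot y=E(\xi,y,\delta)\,y
\end{equation}
in case B. The matrix $E(0)$ is stable. In case B, $\kappa(0,0)=\kappa$, $\xi$
has the sign of $x_1$, the points $z^0$ and $z^\ast$ have coordinates $(0,0)$ and
$(z_1^\ast,0)$, $P(z^0)=-(\log R_0)e_1$, and
$((\nabla_xP)^{-1})_{11}=\gamma_0/\kappa$ at $(x,\delta)=0$.
\end{lemma}

\bpf[Proof of Proposition \ref{pro:V}]
We write the proof in case B. In case A, delete $\xi$ and $\delta$. Choose
$\nu>0$ and a Euclidean structure for which $y\cdot E(0)y\le-\nu|y|^2$. Let
$\OO=\{0\le\xi<\varrho_1,\ |y|<\varrho_1\}$, with $\varrho_1$ small and
$\delta,z_1^\ast<\varrho_1$, and then take $\varrho$ small enough. By
\eqref{eq:nf}, the flow of $\hat b$ preserves $\OO$, and if $\xi>0$ then
$\varphi_t(x)\to z^\ast$ and $\nabla\varphi_t(x)\to0$.

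The system \eqref{eq:ham} preserves $H$ and the form $\sum_idp_i\wedge dx_i$.
Letting $t\to\infty$ along $\varphi_t$, we see that both vanish on the graph above
$\OO$. As $\OO$ is simply connected, $P=\nabla V$ with $V(z^\ast)=0$, and
$H(x,\nabla V)=0$. Differentiating this twice at $z^\ast$ gives
$A\Sigma+\Sigma A^T+D=0$. Since $\Sigma$ and $D$ are positive definite, $A$ is
stable and this equation has no other solution. This proves (i), (ii) and (iv).

For (iii), write $G(\xi,y)=\xi(z_1^\ast-\xi)G_0(\xi)+G_1(\xi,y)\cdot y$. Up to
its sign, $G_0$ is a second divided difference of $G(\cdot,0)$. So the
$C^{i-2}$ norms of $G_0$ and $G_1$ are at most $C\|G\|_{C^i}$, however small
$z_1^\ast$ is. With $(\xi_t,y_t)=\varphi_t(\xi,y)$, put
\[
u=\int_{z_1^\ast}^{\xi}\frac{G_0(s)}{\kappa(s,\delta)}\,ds
-\int_0^\infty G_1(\xi_t,y_t)\cdot y_t\,dt.
\]
Each derivative of $\xi_t$ with respect to the initial condition solves a linear
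ODE with coefficient $O(\varrho_1)$, whose source is a polynomial in the
derivatives of lower order. By induction, those of order at most $\ell$ are
$O(e^{C\varrho_1t})$. Each derivative of $y_t$ solves a linear ODE with matrix
$E(0)+O(\varrho_1)$, and every term of its source contains $y_t$ or a derivative
of $y_t$ of lower order as a factor. By induction, $y_t$ and these derivatives
are $O(e^{(C\varrho_1-\nu)t})$. The constants in the exponents do not depend upon
$\varrho_1$. So for $\varrho_1$ small the second integral converges in $C^{i-2}$,
uniformly in $\delta$. Differentiating along the flow gives
$\hat b\cdot\nabla u=G$.
\epf

For the proof of the Lemma we recall the centre manifold theorem, see \cite{Va}
for the manifolds, and \cite{CLL} and \cite[chapter 5]{SSTC} for the projection.
Consider $\dot u=Mu+F(u)$, with $F$ of class $C^\infty$, $F(0)=0$ and
$\nabla F(0)=0$. Let $E^c$ and $E^u$ be the centre and unstable spaces of $M$.
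Fix $n$ and a small $\nu>0$. Multiply $F$ by $\vartheta(u/\epsilon)$, where
$\vartheta$ is a cut--off function equal to $1$ near $0$. For $\epsilon$ small,
the modified system has the following properties.
\begin{itemize}
\item The points whose orbit is $O(e^{\nu|t|})$ as $|t|\to\infty$ (resp.\ as
$t\to-\infty$) form an invariant $C^n$ graph $\mathcal W^c$ over $E^c$ (resp.\
$\mathcal W^{cu}$ over $E^c\oplus E^u$), tangent to that space at $0$.
\item For $u\in\mathcal W^{cu}$ there is a unique $\Pi u\in\mathcal W^c$ whose
orbit is within $O(e^{-\nu|t|})$ of that of $u$ as $t\to-\infty$. The map $\Pi$
commutes with the flow, it is $C^n$ near $0$, and its derivative at $0$ is the
projection along $E^u$.
\end{itemize}

\bpf[Proof of Lemma \ref{le:graph}]
In case A, the linearization of \eqref{eq:ham} is $\dot x=Ax+Dp$,
$\dot p=-A^Tp$. It is hyperbolic, with unstable space $\{x=\Sigma p\}$, where
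$\Sigma=\int_0^\infty e^{tA}De^{tA^T}dt$ is positive definite. The unstable
manifold, which is $C^\infty$, is the required graph. We take $y=x$, and
$E(0)=\Sigma A^T\Sigma^{-1}$.

In case B we add the equation $\dot\delta=0$, and we apply the centre manifold
theorem with $n$ large.

\step{Step 1: the linearized system}
Let $D'=\sum_{j\notin J}\beta_jh_j'h_j'^T$ at the origin, and let $\Sigma'$ be the
positive definite solution of $B\Sigma'+\Sigma'B^T+D'=0$. The linearization is
\[
\dot x_1=0,\quad\dot x'=B(x'-\omega x_1)+D'p',\quad
\dot p_1=B\omega\cdot p',\quad\dot p'=-B^Tp',\quad\dot\delta=0.
\]
Hence $E^c=\{x'=\omega x_1,\ p'=0\}$ and
$E^u=\{x_1=\delta=0,\ x'=\Sigma'p',\ p_1=-\omega\cdot p'\}$.

\step{Step 2: the centre manifold}
We use $(x_1,p_1,\delta)$ as coordinates on $\mathcal W^c$, and write $O_2$ for
terms of order at least two in them. The subspaces $\{x=0,\ p'=0\}$ and $\{p=0\}$
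are invariant under \eqref{eq:ham} and under its linearization, hence under the
modified system. By the growth characterization, $\mathcal W^c$ contains the
first subspace and the centre manifold of the second. So on $\mathcal W^c$ we
have $x'=p'=0$ if $x_1=0$, and $p'=0$ if $p_1=0$. In particular
$p'=O(|x_1p_1|)$, and $H$ vanishes when $x_1p_1=0$. Moreover
$x'=\omega x_1+O_2$, so that $b'=O_2$ and $f=\delta-\kappa x_1+O_2$. Expanding
$H$ in powers of $p$, we find
\[
H=x_1p_1\,\mathfrak h,\qquad\mathfrak h=\delta-\kappa x_1+\gamma_0p_1+O_2,
\]
with $\mathfrak h$ smooth. The set $\Gamma=\{\mathfrak h=0\}\subset\mathcal W^c$
is a graph
\[
p_1=\Theta(x_1,\delta)=(\kappa x_1-\delta)/\gamma_0+O_2,\qquad x'=Y(x_1,\delta).
\]
It is locally invariant, since on its dense part $\{x_1p_1\ne0\}$ it is a level
set of $H$. On $\Gamma$,
\[
\dot x_1=x_1\sum_Jn_j\tb_je^{h_j\cdot p}
=x_1(\delta-\kappa x_1+2\gamma_0p_1+O_2)=x_1(\kappa x_1-\delta+O_2).
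\]
For fixed $\delta$, the invariant curves $\Gamma$ and $\{p_1=0\}$ cross
transversally at one point, which must be an equilibrium. There $p=0$, so this
point is $(z^\ast,0)$, with $b(z^\ast)=0$ and
$z_1^\ast=\delta/\kappa+O(\delta^2)$. Thus on $\Gamma$ we have
$\dot x_1=-x_1(z_1^\ast-x_1)\kappa(x_1,\delta)$, where $\kappa(\cdot,\cdot)$ is
smooth and $\kappa(0,0)=\kappa$.

The point of $\Gamma$ with $x_1=0$ is also an equilibrium. It has $x=0$, $p'=0$,
and $p_1<0$ when $\delta>0$. The equation $\partial_{x_1}H=0$ there reads
$\sum_J\tb_j(z^0)(e^{n_jp_1}-1)=0$, which forces $p_1=-\log R_0$.

\step{Step 3: the graph}
The manifold $\Pi^{-1}(\Gamma)$ is smooth and locally invariant. Its tangent
space at $0$ is $T_0\Gamma\oplus E^u$, which has the equations
\[
p'=\Sigma'^{-1}(x'-\omega x_1),\qquad
p_1=(\kappa x_1-\delta)/\gamma_0-\omega\cdot p'.
\]
So it is a graph $p=P(x,\delta)$. At the origin, $\nabla_xP$ is the Hessian of
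the positive definite form
\[
\frac\kappa{2\gamma_0}x_1^2+\frac12(x'-\omega x_1)\cdot\Sigma'^{-1}(x'-\omega x_1),
\]
whence $((\nabla_xP)^{-1})_{11}=\gamma_0/\kappa$.

On this graph take $\xi=x_1\circ\Pi$ and $y=x'-Y(x_1,\delta)$. Together with
$\delta$ these are coordinates, since $d\xi=dx_1$ at $0$. The field $\hat b$ is
\eqref{eq:ham} with time reversed. The first equation in \eqref{eq:nf} holds
because $\Pi$ commutes with the flow, and the second because $\{y=0\}=\Gamma$ is
invariant. The eigenvalues of $E(0)$ are those of the reversed linear flow on
$E^u$, that is those of $B$.

Finally, $|\dot x_1|\le C\epsilon|x_1|$ in the modified system. So $x_1$ keeps
its sign along an orbit, and cannot decay faster than $e^{-C\epsilon|t|}$. If
$C\epsilon<\nu$, two orbits which are within $O(e^{-\nu|t|})$ of each other must
have first coordinates of the same sign, or both zero. Hence $\xi$ has the sign
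of $x_1$.
\epf

\end{document}
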